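\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}

\title{Determining Generalised Parton Distributions uniquely\\ through photon-meson photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We invert the amplitude for the exclusive photoproduction of a photon-meson pair with a large invariant mass, at leading order and leading twist. Each channel selects the part of a quark GPD with a given parity in $x$. We prove that the amplitudes, known at one value of the skewness and in an arbitrarily small range of angles, fix this part for all $-1<x<1$. For the chiral-odd GPDs, probed by a transversely polarised $\rho$-meson, this holds for an arbitrary shape of the distribution amplitude (DA). For the chiral-even GPDs, probed by a charged pion or a longitudinally polarised $\rho$-meson, it holds for the asymptotic and holographic DAs, for every two-term Gegenbauer DA with $a_2>0$, and for almost every longer truncation, provided that the GPD has H\"older exponent larger than $1/2$. This condition is sharp: for each $a_2>0$ there is a $D$-term with exponent $1/2$ which is invisible both in $\gamma\pi^\pm$ photoproduction and in deeply-virtual Compton scattering. We also give conditions under which cross sections and polarisation asymmetries can replace the amplitudes.
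\end{abstract}

\section{Introduction}

Generalised Parton Distributions (GPDs) describe how partons are distributed in longitudinal momentum and in transverse position~\cite{Diehl}. Of their three variables, the skewness $\xi$ and the momentum transfer $t$ are measured, while the momentum fraction $x$ is integrated over in the amplitude. At leading order (LO) and fixed $\xi$, deeply-virtual Compton scattering (DVCS) and meson production (DVMP) retain only two numbers from the whole $x$-dependence. This leaves infinitely many \textit{shadow} GPDs, which do not contribute to the amplitude and which evolution constrains only weakly~\cite{Bertone,Moffat,Cloet}.

The photoproduction of a photon-meson pair has one more variable, the scattering angle of the pair. It was proposed and computed at LO in~\cite{Boussarie,Pion,Rho}, and its factorisation was established in~\cite{QY1}. The review~\cite{Review} finds measurable rates in both the chiral-even and chiral-odd sectors, and a sizeable linear polarisation asymmetry in the former. Compact amplitudes for pseudoscalar mesons are given in~\cite{QY2,Crnkovic}. We leave aside the $\gamma\pi^0$ channel, in which two-gluon exchange breaks collinear factorisation~\cite{Glauber}.

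Two works come closest to our subject. Qiu and Yu~\cite{QY2} identified a pole in $x$ which moves through the region $|x|<\xi$, and showed on examples that it reveals shadow GPDs of DVCS. Yu et al.~\cite{JAM} then asked whether the GPD is uniquely determined. From a Bayesian analysis of pseudodata for the $C$-even part of $H^u$, with the asymptotic distribution amplitude (DA), they found that this process and its crossed version give the strongest constraints among those tested, but no controlled pointwise uncertainties. A numerical study cannot decide whether the process has exact shadow GPDs of its own. To our knowledge, this question has remained open for chiral-even and chiral-odd GPDs alike.

We answer it here analytically, at LO and for a known DA. Our tool is a dispersion relation in the scattering angle at fixed $\xi$, analogous to the known relations in energy for DVCS and DVMP~\cite{Dispersion}. Its spectral density on the positive axis encodes the ERBL region $|x|<\xi$. On the negative axis it encodes the DGLAP region $|x|>\xi$, which is thus determined even though the moving pole never reaches it. The results are listed in Table~\ref{tab:results}.

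\section{Deconvolution of $\gamma\pi^\pm$ and $\gamma\rho^{0,\pm}_{L,T}$ photoproduction}

\subsection{Kinematics}

The reaction is $\gamma(q)+N\to\gamma(k)+M(p_M)+N'$. In the hard part, the nucleon supplies a quark-antiquark pair with light-like momentum $p=k+p_M-q$. With $u'=(p_M-q)^2$ and $\bar v\equiv1-v$ for any fraction $v$,
\begin{align}
2p\cdot q=2k\cdot p_M=M_{\gamma M}^2\,,\qquad
2p\cdot k=2q\cdot p_M=-u'\equiv\alpha M_{\gamma M}^2\,,\qquad
2p\cdot p_M=\bar\alpha M_{\gamma M}^2\,.
\end{align}
We fix $0<\xi<1$, $t$, $M_{\gamma M}^2$ and the factorisation and renormalisation scales. Only $\alpha$ varies, within an arbitrary open interval of $(0,1)$ which we call the \textit{window}. It may thus be chosen to satisfy the cuts of~\cite{Review}.

The quark carries the fraction $u=(\xi+x)/(2\xi)$ of $p$ and the fraction $z$ of $p_M$. We set
\begin{align}
a=u\bar z\,,\quad b=\bar uz\,,\quad J=\alpha z+\bar z\,,\quad
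x_p=\xi\,\frac{\alpha z-\bar z}{J}\,,\quad\text{so that}\quad
a-\alpha b=J\,\frac{x-x_p}{2\xi}\,.
\end{align}

\subsection{Constructing the amplitude}

Each of the eight quark GPDs multiplies its own nucleon spinor structure. By the amplitudes of a GPD $F$ we mean the coefficients of that structure, with known prefactors removed. We take $F(x)$ to be real, zero for $|x|\ge1$, and H\"older continuous with exponent $h>0$, i.e.\ $|F(x)-F(x')|\le\mathrm{const}\,|x-x'|^h$. No model is assumed. For $\sigma=\pm$ we define $F_\sigma(x)=F(x)+\sigma F(-x)$ and
\begin{align}
d_\sigma=F_\sigma(\xi)\,,\qquad
I_\sigma=\mathrm{PV}\!\int\frac{dx\,F_\sigma(x)}{x-\xi}\,,\qquad
{\cal C}_\sigma=\int\frac{dx\,F_\sigma(x)}{x-x_p+i\epsilon}\,.
\end{align}
The numbers $d_\sigma$ and $I_\sigma$ are those which enter DVCS and DVMP at LO.

The DA is real, continuous and symmetric, with $\phi=O((z\bar z)^\delta)$ for some $\delta>0$ and $D\equiv\int_0^1dz\,\phi/z\neq0$. In the chiral-even case we further take
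\begin{align}
\label{eq:DA}
\phi(z)=(4z\bar z)^\delta\,\Pi(4z\bar z)\,,
\end{align}
where $\Pi$ is a polynomial of degree $n$. The asymptotic and holographic DAs have $n=0$, with $\delta=1$ and $\delta=1/2$ respectively. A Gegenbauer series truncated at $a_{2n}$ has $\delta=1$.

The charges of the two quark lines enter through $c=Q_1Q_2$, $c_\pm=Q_1^2\pm Q_2^2$ and $c_0=(Q_1-Q_2)^2$. For charged mesons, $F=F^u-F^d$. For a $\rho^0$ on a proton, we take $F=Q_u^2F^u-Q_d^2F^d$ and $Q_1=Q_2=1$. In all cases $c\ne0$.

\subsubsection{Chiral-even amplitudes}

We use the LO result in Eqs.~(S2)--(S10) of~\cite{QY2}, with $\alpha=\cos^2(\theta/2)$ and $z\to\bar z$. The amplitudes which conserve and flip the photon helicity are ${\cal A}_\sigma$ and $\sigma{\cal N}_\sigma$, where
\begin{align}
{\cal A}_\sigma={}&c\int_0^1\frac{dz\,\phi}{2z\bar z}\left(\frac1J+\frac{\sigma J}{\alpha}\right){\cal C}_\sigma
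+D\left[(c_0+c)\frac{1-\sigma\alpha}{2\alpha}I_\sigma-\frac{1+\sigma}{2}\,\frac{c_-I_-}{\bar\alpha}\right]\nonumber\\
&+\frac{i\pi D}{2}\left[\left(\frac{\sigma c_+}{\bar\alpha}+\sigma c-\frac{c_0+c}{\alpha}\right)d_\sigma
+\left(\frac1{\bar\alpha}+\sigma\right)c_-d_{-\sigma}\right],\label{eq:A}\\
{\cal N}_\sigma={}&\frac{D}{2\alpha}\Big[c_0\,\bar\alpha\,I_\sigma-i\pi\,(c_+d_\sigma-\alpha\,c_-d_{-\sigma})\Big]\,.\label{eq:N}
\end{align}
For $\pi^\pm$, one has $\sigma=+$ for $\tilde H,\tilde E$ and $\sigma=-$ for $H,E$. For $\rho_L$, the vector and axial GPDs are interchanged~\cite{Rho}.

\subsubsection{Chiral-odd amplitudes}

The diagrams for $\rho_T$ were computed in~\cite{Boussarie,Rho}. We need them as helicity amplitudes for a general DA, and derive this form directly. The two pairs are projected on $\Gamma=\slashed p\slashed e$, with $e$ a transverse polarisation vector, and on $\slashed p_M\slashed\varepsilon_M^*$. Since $\gamma^\mu\sigma^{\nu\lambda}\gamma_\mu=0$, only the eight diagrams with one photon on each side of the gluon survive.

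Attaching the incoming photon on the nucleon side gives, for the quark and the antiquark,
\begin{align}
(u\slashed p+\slashed q)\slashed\varepsilon\,\Gamma=\slashed q\slashed\varepsilon\,\Gamma+2u(p\cdot\varepsilon)\Gamma\,,\qquad
-\Gamma\slashed\varepsilon(\bar u\slashed p+\slashed q)=\Gamma\slashed q\slashed\varepsilon-2\bar u(p\cdot\varepsilon)\Gamma\,.
\end{align}
The gluon vertices keep only the scalar and pseudoscalar parts of these strings. These parts are the same for both strings and do not depend on $u$. They vanish unless the photon and the pair have the same helicity, and are then proportional in modulus to $p\cdot q$. The meson side is identical, and the other four diagrams follow from $q\leftrightarrow-k$.

There are therefore two amplitudes. In ${\cal T}_s$ both photons have the helicity of the pair, and in ${\cal T}_u$ both have the opposite one. The trace for ${\cal T}_u$ has a relative modulus $\alpha^2$, which cancels against its two quark propagators. The gluon virtuality, in units of $M^2_{\gamma M}$, is $-\bar\alpha\bar u\bar z$ or $-\bar\alpha uz$ when both photons are on the same line, and $a-\alpha b$ or $b-\alpha a$ otherwise. Up to phases and a common factor, ${\cal T}_{s,u}=\int du\,dz\,F\phi\,K_{s,u}$ with
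\begin{align}
K_s&=\frac1{u+i\epsilon}\left[\frac{c}{\bar z(a-\alpha b+i\epsilon)}-\frac{Q_1^2}{\bar\alpha z\bar z(\bar u-i\epsilon)}\right]+(u\leftrightarrow\bar u,\,z\leftrightarrow\bar z,\,Q_1\leftrightarrow Q_2)\,,\\
K_u&=\frac1{u-i\epsilon}\left[\frac{c}{\bar z(b-\alpha a+i\epsilon)}-\frac{Q_1^2}{\bar\alpha z\bar z(\bar u-i\epsilon)}\right]+(u\leftrightarrow\bar u,\,z\leftrightarrow\bar z,\,Q_1\leftrightarrow Q_2)\,.
\end{align}
With $Y=\int_0^1dz\,\phi\,{\cal C}_+/(z\bar z)$, partial fractions in $u$ give
\begin{align}
{\cal T}_s&=\frac c\alpha\big[Y+2D(I_++i\pi d_+)\big]+\frac{2D}{\bar\alpha}(c_+I_+-i\pi c_-d_-)\,,\label{eq:Ts}\\
{\cal T}_u&=c\big[Y-2D(I_+-i\pi d_+)\big]+\frac{2Dc_+}{\bar\alpha}(I_+-i\pi d_+)\,.
\end{align}
This channel thus has $\sigma=+$. The function \eqref{eq:N} appears here too, as the combination
\begin{align}
\label{eq:rel}
{\cal T}_u-\alpha{\cal T}_s=\frac{4\alpha}{\bar\alpha}\,{\cal N}_+\,.
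\end{align}

\subsection{Inverting the amplitude}

The part $F_{-\sigma}$ enters a channel through at most two numbers, so $F_\sigma$ is the most that the channel can determine as a function of $x$. We now prove the statements of Table~\ref{tab:results}. By linearity, it suffices to find all $F_\sigma$ for which both amplitudes vanish in the window.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|l|}
\hline
Meson & DA & Exponent & Freedom left in $F_\sigma$\\
\hline\hline
$\rho_T$ & any & $h>0$ & none\\
\hline
$\pi^\pm,\rho_L$ & $n=0$, any $\delta>0$ & $h>1/2$ & none\\
$\pi^\pm,\rho_L$ & $\delta=1$, $n=1$, any $a_2>0$ & $h>1/2$ & none\\
$\pi^\pm,\rho_L$ & $\delta=1$, almost all $(a_2,\dots,a_{2n})$ & $h>1/2$ & none\\
$\pi^\pm,\rho_L$ & any of the form \eqref{eq:DA} & $h>1/2$ & none for $|x|\ge\xi$, at most\\
 & & & $n+1$ constants for $|x|<\xi$\\
\hline
\end{tabular}
\caption{The freedom left in $F_\sigma(x)$, $-1<x<1$, once the two LO amplitudes of a channel are given in an open interval of $\alpha$, at one value of $\xi$, $t$ and the scale.}
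\label{tab:results}
\end{table}

\subsubsection{Dispersion relation in the scattering angle}

The function $\alpha\,\mathrm{Im}\,{\cal N}_\sigma$ is linear in $\alpha$ and gives $d_\sigma$ and $c_-d_{-\sigma}$. For $\rho_T$ it is obtained from \eqref{eq:rel}. These two numbers are zero if the amplitudes vanish. Otherwise we make them zero by subtracting a known smooth function from $F$. Using
\begin{align}
\frac1{u\bar u(a-\alpha b)}=\frac{J^2}{\alpha z\bar z(a-\alpha b)}-\frac1{\alpha zu}+\frac1{\bar z\bar u}\,,
\end{align}
we then find that ${\cal A}_\sigma$ and ${\cal T}_u$ equal $cX_\sigma$ and $cX_T$, up to real rational functions of $\alpha$ with poles only at $0$ and $1$. Here
\begin{align}
\label{eq:X}
X_\sigma=\int du\,dz\,\frac{F_\sigma\,\phi\;(u\bar u+\sigma z\bar z)}{2ab\,(a-\alpha b+i\epsilon)}\,,\qquad
X_T=\int du\,dz\,\frac{F_+\,\phi}{b\,(a-\alpha b+i\epsilon)}\,.
\end{align}

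We label the ERBL and DGLAP regions by $\eta=+$ and $\eta=-$, and change variables to
\begin{align}
\frac u{\bar u}=\eta\,e^y\,,\qquad\frac z{\bar z}=e^w\,,\qquad\beta\equiv\frac ab=\eta\,e^\tau\,,\qquad\tau=y-w\,.
\end{align}
Thus $x=\xi\tanh(y/2)$ for $\eta=+$ and $x=\xi\coth(y/2)$ for $\eta=-$. In each region, $F_\sigma$ becomes a function on the real $y$ axis of order $e^{-h|y|}$. The support condition $|x|<1$ becomes
\begin{align}
\label{eq:gap}
F_\sigma=0\qquad\text{for}\quad\eta=-\,,\quad|y|<y_0\equiv\ln\frac{1+\xi}{1-\xi}\,.
\end{align}
Let $C_+=\cosh(y/2)$, $C_-=\sinh(y/2)$ and $S(w)=1/\cosh(w/2)=2\sqrt{z\bar z}$. Then
\begin{align}
\frac{du\,dz}{ab}=\eta\,dy\,dw\,,\qquad
\frac{u\bar u}{b}=\frac{e^{\tau/2}}{C_\eta S}\,,\qquad
\frac{z\bar z}{b}=\eta\,e^{\tau/2}C_\eta S\,.
\end{align}
Integrating \eqref{eq:X} at fixed $\beta$, and using that $\phi$ is even in $w$, we obtain
\begin{align}
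\label{eq:disp}
X(\alpha)=\int_{-\infty}^{\infty}\frac{d\beta\;\omega(\beta)}{\beta-\alpha+i\epsilon}\,,\qquad
\omega_T(\eta e^\tau)=(\phi*F_+)(\tau)\,,\qquad
\omega_\sigma(\eta e^\tau)=\frac\sigma2\,e^{-\tau/2}B(\tau)\,.
\end{align}
Here $*$ is the convolution on the real line, the GPD is taken in the region $\eta$, and
\begin{align}
\label{eq:B}
B=(S\phi)*g+\sigma\,(\phi/S)*(Vg)\,,\qquad g=C_\eta F_\sigma\,,\qquad V=\frac{\eta}{C_\eta^2}=1-\frac{x^2}{\xi^2}\,.
\end{align}

To justify this step, take $\mathrm{Im}\,\alpha<0$. The double integral for $X_T$ converges absolutely, since $\beta/(\beta-\alpha)$ is bounded. So does that for $X_\sigma$ when $h\ge1/2$. Indeed, $g$ is then bounded, the convolutions in \eqref{eq:B} are bounded or grow at most as $e^{(1/2-\delta)|\tau|}$, and $e^{\tau/2}/(\beta-\alpha)=O(e^{-|\tau|/2})$. Moreover $\mathrm{Im}\,x_p<0$, and the Cauchy integral ${\cal C}_\sigma$ of a H\"older function is bounded and continuous up to the real axis. The physical amplitude is therefore the continuous boundary value of a function analytic in $\mathrm{Im}\,\alpha<0$.

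If such a function vanishes on an interval, it vanishes identically, by the Schwarz reflection principle. The window thus fixes the amplitude in the whole half-plane. Since $\omega$ is real and continuous for $\beta\ne0$,
\begin{align}
\label{eq:omega}
\omega_\sigma(\beta)=-\frac{\mathrm{Im}\,{\cal A}_\sigma(\beta-i0)}{\pi c}\,,\qquad
\omega_T(\beta)=-\frac{\mathrm{Im}\,{\cal T}_u(\beta-i0)}{\pi c}
\end{align}
for all real $\beta\neq0,1$, of either sign. It remains to recover the GPD from $\omega$.

\subsubsection{Chiral-odd GPDs}

With $\hat f(\nu)=\int dy\,e^{i\nu y}f(y)$, Eq.~\eqref{eq:disp} gives, in each region,
\begin{align}
\label{eq:invT}
\hat F_+(\nu)=\frac1{\hat\phi(\nu)}\int d\tau\,e^{i\nu\tau}\,\omega_T(\eta e^\tau)\,.
\end{align}
The function $\hat\phi$ is analytic for $|\mathrm{Im}\,\nu|<\delta$, and $\hat\phi(0)=2D\ne0$. Its zeros are thus isolated, and $\hat F_+$ is fixed there by continuity. This proves the first line of Table~\ref{tab:results}. For the two DAs of~\cite{Review}, one has $\hat\phi_{\rm asy}=6\pi\nu/\sinh\pi\nu$ and $\hat\phi_{\rm hol}=8/\cosh\pi\nu$.

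\subsubsection{Chiral-even GPDs}

We now take $h>1/2$, so that $g$ decays exponentially. Because of the factor $V$, Eq.~\eqref{eq:B} is not a single convolution. We reduce it to a differential equation through the identity
\begin{align}
\left(\frac{j^2}4-\partial^2\right)S^j=\frac{j(j+1)}4\,S^{j+2}\,.
\end{align}
Let $\kappa=\delta-1/2$. For the DA \eqref{eq:DA}, both $S\phi$ and $(\kappa^2-\partial^2)(\phi/S)$ are combinations of $S^{2\delta+1},S^{2\delta+3},\dots,S^{2\delta+1+2n}$. Hence there are polynomials $P$, of degree $n$, and $R$, of degree at most $n$, such that
\begin{align}
S\phi=P(\partial^2)\,S^{2\delta+1}\,,\qquad(\kappa^2-\partial^2)(\phi/S)=R(\partial^2)\,S^{2\delta+1}\,.
\end{align}
With derivatives understood in the sense of distributions, \eqref{eq:B} gives
\begin{align}
\label{eq:L}
(\kappa^2-\partial^2)B=S^{2\delta+1}*Lg\,,\qquad
Lg\equiv(\kappa^2-\partial^2)P(\partial^2)\,g+\sigma R(\partial^2)(Vg)\,.
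\end{align}
The Fourier transform of $S^j$, $j>0$, is $2^j|\Gamma(j/2+i\nu)|^2/\Gamma(j)$, which never vanishes. So $Lg$ follows from $\omega_\sigma$ by a division in Fourier space, and vanishing amplitudes imply $Lg=0$.

The operator $L$ has order $2n+2$ and a constant leading coefficient. The solutions of $Lg=0$ are thus analytic wherever $V$ is. In the DGLAP region, $V$ is analytic for $y>0$ and for $y<0$. By \eqref{eq:gap}, $g$ vanishes on an interval of each half-line, and hence everywhere. In the ERBL region, $V=S^2$ and $g$ has parity $\sigma$, so that $g$ is fixed by $n+1$ initial values at $y=0$. This proves the last entry of Table~\ref{tab:results}. We now eliminate these ERBL solutions in the other three cases.

\paragraph{Power-law DAs.}
For $n=0$ we may take $P=1$ and $R=\kappa\delta$. Then $L$ is a P\"oschl-Teller operator, with the standard factorisation
\begin{align}
L=A^\dagger A+\Big[|\kappa|\big(|\kappa|+\tfrac12\big)+\sigma\kappa\delta\Big]S^2\,,\qquad A=\partial+|\kappa|\tanh\frac y2\,.
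\end{align}
The bracket is non-negative, since $\delta\le|\kappa|+1/2$. For a non-zero square-integrable solution, $\int dy\,g^*Lg=0$ forces $Ag=0$, i.e.\ $g\propto S^{2|\kappa|}$, and forces the bracket to vanish. For $\kappa=0$ this $g$ is not square integrable. For $\kappa\ne0$ the bracket vanishes only if $\kappa>0$ and $\sigma=-$, in which case $g$ should be odd. Hence $g=0$.

\paragraph{Two-term Gegenbauer DAs.}
For $\phi=6z\bar z\,[1+a_2C_2^{3/2}(2z-1)]=\frac32S^2(1+6a_2-\frac{15}2a_2S^2)$ we find, dropping the factor $3/2$,
\begin{align}
\label{eq:a2}
P=1+\frac38a_2+\frac52a_2\,\partial^2\,,\qquad R=\frac12\left(1+\frac94a_2+15a_2\,\partial^2\right).
\end{align}
Let $a_2>0$. As $y\to+\infty$, the four Frobenius solutions of $Lg=0$ behave as
\begin{align}
\label{eq:exp}
e^{-y/2}\,,\qquad e^{y/2}\,,\qquad e^{\pm i\nu_0y}\,,\qquad\text{with}\quad\nu_0^2=\frac{8+3a_2}{20a_2}\,.
\end{align}
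A decaying $g$ is a multiple of the first, which is $e^{-y/2}$ times a convergent series in $e^{-y}$. Thus $F_\sigma=Sg$, as a function of $v=x/\xi$, is analytic and zero at $v=1$, and by parity at $v=-1$.

Since $\partial=\frac12(1-v^2)\partial_v$, the equation for $F_\sigma$ has no other finite singular point, and $F_\sigma$ is entire in $v$. The point $v=\infty$ corresponds to $y=i\pi$, where $V\simeq-4/(y-i\pi)^2$, and is a regular singular point. A non-zero $F_\sigma$ is therefore a polynomial in $v$, of some degree $m+1\ge2$, and $g$ has a pole of order $m$ at $y=i\pi$. By \eqref{eq:a2}, the leading pole of $Lg$ cancels only if
\begin{align}
m(m+1)+12\sigma=0\,.
\end{align}
This is impossible for $\sigma=+$. For $\sigma=-$ it requires degree $4$, whereas $F_-$ is odd. Hence $g=0$.

\paragraph{Longer Gegenbauer series.}
Let $\delta=1$. The map $\Pi\mapsto P$ is linear and invertible. Up to normalisation, and outside a set of DAs of measure zero, we can write $P(\partial^2)=\prod_{j=1}^n(1-\partial^2/s_j^2)$, with $\mathrm{Re}\,s_j\ge0$ and with the $s_j^2$ distinct from each other and from $s_0^2$, where $s_0\equiv1/2$. We define the residues $r_j$ and the function $G$ by
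\begin{align}
\label{eq:G}
\frac{R(-\nu^2)}{(\frac14+\nu^2)P(-\nu^2)}=\sum_{j=0}^n\frac{r_j}{s_j^2+\nu^2}\,,\qquad
G(y)=\sum_{j=0}^n\frac{r_j}{2s_j}\,e^{-s_j|y|}\,.
\end{align}
If $Lg=0$, then $g+\sigma G*(Vg)$ is annihilated by $(\frac14-\partial^2)P(\partial^2)$, and is a combination of the $e^{\pm s_jy}$. Its behaviour at $y\to+\infty$ excludes every $e^{+s_jy}$, and parity then excludes every $e^{-s_jy}$. Therefore
\begin{align}
(1+\sigma{\cal K})F_\sigma=0\,,\qquad{\cal K}(y,y')=S(y)\,G(y-y')\,S(y')\,.
\end{align}
The operator ${\cal K}$ is Hilbert-Schmidt. It is holomorphic in $(s_1,\dots,s_n)$ on the connected domain where $\mathrm{Re}\,s_j>-1/2$ and $s_0^2,\dots,s_n^2$ are distinct and non-zero. The regularised Fredholm determinant of $1+\sigma{\cal K}$, on square-integrable functions of parity $\sigma$, is then holomorphic as well. It is continuous in the Hilbert-Schmidt norm, and vanishes exactly when a non-zero solution exists~\cite{Simon}.

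To see that it is not identically zero, take $s_j=j\Lambda$ for $j\ge1$, with $\Lambda\to\infty$. Then $P(-\nu^2)=\sum_lp_l\nu^{2l}$, with $p_0=1$ and the other $p_l$ positive and tending to zero. By linearity, $R=\sum_lp_lR_l$, with fixed polynomials $R_l$ of degree at most $l$ and $R_0=1/2$. So $R/P$ is uniformly bounded for real $\nu$ and tends to $1/2$. By dominated convergence in \eqref{eq:G}, $G$ tends uniformly to its $n=0$ form, and ${\cal K}$ converges in the Hilbert-Schmidt norm. The limiting determinant is non-zero, since a solution would give a square-integrable $g=-\sigma G*(SF_\sigma)$ with $Lg=0$ for $n=0$.

For a real DA, the $s_j$ are real, imaginary or in conjugate pairs. They thus lie in finitely many real subspaces of dimension $n$, each of which spans $\mathbb C^n$. A non-zero holomorphic function vanishes only on a set of measure zero in such a subspace, and the coefficients of $P$ depend smoothly on the $s_j$. The exceptional DAs therefore have measure zero, which completes the proof of Table~\ref{tab:results}.

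\subsubsection{A shadow $D$-term at the limiting regularity}

The condition $h>1/2$ cannot be weakened to $h\ge1/2$. Take the two-term DA with $a_2>0$, and $\sigma=-$. Among the four ERBL solutions of $Lg=0$, the odd ones form a space of dimension 2. Those without the growing term in \eqref{eq:exp} form a space of dimension 3. There is hence a non-zero real odd solution, bounded together with its derivative. Set $F_-=Sg$ for $|x|<\xi$, $F_-=0$ elsewhere, and $F_+=0$. This odd function of $x/\xi$ has $h=1/2$ and $d_\pm=0$. It is a $D$-term, and so respects polynomiality~\cite{PW}.

By \eqref{eq:L}, $(\frac14-\partial^2)B=0$, and since $B$ is bounded, $B=0$. For $\sigma=-$, Eq.~\eqref{eq:B} also reads
\begin{align}
B(\tau)=\sinh\frac\tau2\int dy\,F_-(y)\,\phi(y-\tau)\left[\tanh\frac y2+\tanh\frac{y-\tau}2\right].
\end{align}
We divide by $\sinh(\tau/2)$ and integrate over $\tau$. The second term drops out by parity, which leaves $0=2D\int dy\,F_-\tanh(y/2)=-4DI_-$. Thus $X_-$, $I_-$ and $d_\pm$ all vanish. At the chosen scale, this $D$-term contributes neither to $\gamma\pi^\pm$ photoproduction nor to DVCS at LO, for any $\alpha$ and $\xi$.

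\subsubsection{Data of finite precision}

In the first four cases of Table~\ref{tab:results}, Tikhonov's classical compactness argument turns uniqueness into pointwise control. Fix a bound on the H\"older norm of the GPDs and a tolerance $\Delta>0$. The differences of two such GPDs with $\max_x|F_\sigma|\ge\Delta$ form a compact set in any H\"older norm of smaller exponent, by the Arzel\`a-Ascoli theorem. The amplitudes at a given $\alpha$ are continuous in that norm. By uniqueness, the compact set is covered by the open sets on which an amplitude exceeds some $\varepsilon>0$ in modulus at some $\alpha$ in the window. A finite subcover provides \textit{finitely many} angles and a \textit{finite} precision which fix $F_\sigma(x)$ within $\Delta$ for every $x$.

This argument does not estimate the precision needed. The inversion involves an analytic continuation and a division by factors such as $8/\cosh\pi\nu$, so it strongly amplifies errors. This is consistent with the findings of~\cite{JAM}. Our result shows that, for $h>1/2$, the uncertainties found there cannot be attributed to exact shadow GPDs of the process.

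\subsection{Cross sections and polarisation asymmetries}

We finally pass from amplitudes to observables, at $(-t)=(-t)_{\rm min}$. There, only the combinations
\begin{align}
H-\frac{\xi^2E}{1-\xi^2}\,,\qquad\tilde H-\frac{\xi^2\tilde E}{1-\xi^2}\,,\qquad H_T+\frac{\xi\tilde E_T-\xi^2E_T}{1-\xi^2}
\end{align}
contribute~\cite{Diehl}, and they play the role of $F$. We take a DA of the form \eqref{eq:DA} for which Table~\ref{tab:results} leaves no freedom. After the shift $w\to w-\ln\alpha$, the bounded function ${\cal C}_\sigma$ no longer depends on $\alpha$, while $\phi(w-\ln\alpha)$ and $J=(1+e^w)/(1+e^w/\alpha)$ are analytic in it. All amplitudes are thus analytic near the positive $\alpha$ axis, apart from the explicit poles at $\alpha=1$. The observables in the window therefore determine their own behaviour at $\alpha\to1$.

\subsubsection{Charged pions}

Let $U_\pm={\cal A}_-\pm{\cal A}_+$ and $W_\pm=-{\cal N}_-\pm{\cal N}_+$, where the amplitudes with $\sigma=+$ and $\sigma=-$ involve the axial and the vector GPD respectively. Eq.~(5) of~\cite{QY2} gives the reduced unpolarised cross section $\Sigma$, the linear beam asymmetry $A_{UT}$ and the double asymmetries $A_{LL}$ and $A_{LT}$ on a longitudinally polarised target. It can be rearranged as
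\begin{align}
\Sigma\,(1\pm A_{LL})=|U_\pm|^2+|W_\pm|^2\,,\qquad\Sigma\,(A_{UT}+iA_{LT})=Z_1+Z_2\,,
\end{align}
with $Z_1=U_+W_-^*$ and $Z_2=W_+U_-^*$.

Suppose that the numbers $d_\pm$ and $I_\pm$ of both GPDs are known, so that only shadow GPDs in the sense of DVCS and DVMP are left free. Then $W_\pm$ are known, and the observables give $|Z_1|$, $|Z_2|$ and $Z_1+Z_2$. This fixes $\mathrm{Re}\,Z_1Z_2^*$, and fixes $\mathrm{Im}\,Z_1Z_2^*$ up to a sign, which by analyticity is common to all $0<\alpha<1$. From \eqref{eq:A} and \eqref{eq:N},
\begin{align}
\label{eq:cond}
\lim_{\alpha\to1}\bar\alpha^2\,\mathrm{Im}\,Z_1Z_2^*=\pi D^2c_-\big[I_-(c_+d_++c_-d_-)\big]_{\rm axial}\,\big({\cal N}_-^2-{\cal N}_+^2\big)_{\alpha=1}\,.
\end{align}
This is a non-trivial polynomial in the known numbers. Whenever it is non-zero, it selects the sign, and also ensures that $W_\pm$ and $Z_1+Z_2$ have only isolated zeros. The relation $Z_1(Z_1+Z_2)^*=|Z_1|^2+Z_1Z_2^*$ then gives $Z_1$, hence $Z_2$, $U_\pm$ and ${\cal A}_\pm$. Thus, if \eqref{eq:cond} is non-zero, the cross section and the three asymmetries remove the whole shadow ambiguity of the $C$-even isovector GPDs, vector and axial.

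\subsubsection{Transversely polarised $\rho^0$-mesons}

Here no input from other processes is needed. At $(-t)_{\rm min}$, the helicity of the target fixes that of the quark pair. The two relative orientations of the beam and target helicities then measure $|{\cal T}_s|^2$ and $|{\cal T}_u|^2$. Since $c_0=c_-=0$, Eq.~\eqref{eq:rel} becomes ${\cal T}_u=\alpha{\cal T}_s-i\zeta$ with $\zeta=4\pi Dd_+/\bar\alpha$, so that
\begin{align}
\label{eq:diff}
|{\cal T}_u|^2-\alpha^2|{\cal T}_s|^2=\zeta^2-2\alpha\,\zeta\,\mathrm{Im}\,{\cal T}_s\,.
\end{align}
By \eqref{eq:Ts}, $\mathrm{Im}\,{\cal T}_s$ is finite at $\alpha=1$, and the double pole of \eqref{eq:diff} gives $d_+^2$.

Assume $d_+\ne0$, and fix the unobservable overall sign of $F$ by $d_+>0$. Then \eqref{eq:diff} gives $\mathrm{Im}\,{\cal T}_s$ for all $\alpha>0$, and $|{\cal T}_s|^2$ gives $\mathrm{Re}\,{\cal T}_s$ up to one global sign. At most two functions $F_+$ are therefore compatible with the two cross sections. Their difference has $d_+=0$ and, by \eqref{eq:omega}, $\omega_T=0$ for $\beta>0$. They thus coincide in the whole ERBL region.

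\section{Conclusions}

At LO, the angular dependence of photon-meson photoproduction at a single skewness determines the $x$-dependence of quark GPDs in both the ERBL and DGLAP regions, under the conditions of Table~\ref{tab:results}. Neither evolution nor polynomiality is used. The $\pi^+$ and $\rho_L^+$ amplitudes select opposite parities, and together fix the four chiral-even isovector GPDs completely. The $\rho_T^0$ and $\rho_T^+$ amplitudes fix the $C$-odd parts of the four chiral-odd GPDs, for $u$ and $d$ quarks separately. The inversion is given by \eqref{eq:omega}, followed by \eqref{eq:invT} or \eqref{eq:L}.

These results assume a known DA and neglect radiative and power corrections. The $C$-even parts of the chiral-odd GPDs enter only through their values at $x=\xi$, and remain otherwise undetermined. The resolution in $x$ which can be reached with the statistics expected at JLab, the EIC or the LHC requires a separate numerical study.

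\begin{thebibliography}{99}
\bibitem{Diehl} M.~Diehl, Phys. Rept. \textbf{388} (2003) 41 [hep-ph/0307382].
\bibitem{Bertone} V.~Bertone, H.~Dutrieux, C.~Mezrag, H.~Moutarde and P.~Sznajder, Phys. Rev. D \textbf{103} (2021) 114019 [2104.03836].
\bibitem{Moffat} E.~Moffat et al., Phys. Rev. D \textbf{108} (2023) 036027 [2303.12006].
\bibitem{Cloet} I.~Clo\"et, E.~Constantinescu, A.~Ganguli, E.~Moffat and J.~Terry, arXiv:2612.00206.
\bibitem{Boussarie} R.~Boussarie, B.~Pire, L.~Szymanowski and S.~Wallon, JHEP \textbf{02} (2017) 054 [1609.03830].
\bibitem{Pion} G.~Duplan\v{c}i\'c et al., JHEP \textbf{11} (2018) 179 [1809.08104]; JHEP \textbf{03} (2023) 241 [2212.00655].
\bibitem{Rho} G.~Duplan\v{c}i\'c, S.~Nabeebaccus, K.~Passek-Kumeri\v{c}ki, B.~Pire, L.~Szymanowski and S.~Wallon, Phys. Rev. D \textbf{107} (2023) 094023 [2302.12026].
\bibitem{QY1} J.-W.~Qiu and Z.~Yu, Phys. Rev. D \textbf{107} (2023) 014007 [2210.07995].
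\bibitem{Review} G.~Duplan\v{c}i\'c, S.~Nabeebaccus, K.~Passek-K., B.~Pire, L.~Szymanowski and S.~Wallon, \textit{Accessing Generalized Parton Distributions through $2\to3$ exclusive processes}, arXiv:2410.03793.
\bibitem{QY2} J.-W.~Qiu and Z.~Yu, Phys. Rev. Lett. \textbf{131} (2023) 161902, and Supplemental Material [2305.15397].
\bibitem{Crnkovic} N.~Crnkovi\'c et al., arXiv:2511.19720.
\bibitem{Glauber} S.~Nabeebaccus, J.~Schoenleber, L.~Szymanowski and S.~Wallon, arXiv:2311.09146.
\bibitem{JAM} Z.~Yu, M.~Zaccheddu, W.~Melnitchouk, J.-W.~Qiu and N.~Sato, \textit{Bayesian reconstruction of pixelated generalized parton distributions}, arXiv:2611.37868.
\bibitem{Dispersion} I.~V.~Anikin and O.~V.~Teryaev, Phys. Rev. D \textbf{76} (2007) 056007; M.~Diehl and D.~Yu.~Ivanov, Eur. Phys. J. C \textbf{52} (2007) 919 [0707.0351].
\bibitem{Simon} B.~Simon, \textit{Trace Ideals and Their Applications}, 2nd ed., AMS (2005), Chapter 9.
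\bibitem{PW} M.~V.~Polyakov and C.~Weiss, Phys. Rev. D \textbf{60} (1999) 114017.
\end{thebibliography}

\end{document}
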